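\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{framed}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\avg}{\frac{1}{2\pi}\int_0^{2\pi}}

\newtheorem{point}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\title{Symplectic capacity and isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viterbo's conjecture, which is now known to be false, is the strongest in a chain of $2n$ inequalities that compare the capacity of a convex body in $\C^n$ with its intrinsic volumes $V_j$. The weakest is a theorem of Artstein-Avidan and Ostrover. We show that the isoperimetric member of the chain is also false: for $n \geq 12$ the ball does not have the largest capacity among convex bodies of given surface area. Our main result is that a finite symmetry restores most of the chain. Among convex bodies invariant under multiplication by $e^{2\pi i/k}$, the ball has the largest capacity for given $V_j$ whenever $j \leq (1-1/k)(2n-1)$. As a consequence, in every dimension these bodies satisfy Viterbo's inequality up to a factor $1 + O(k^{-3})$. For $k=4$ the factor is $(4/\pi)^{1/4} < 1.063$.
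\end{abstract}

\maketitle

\begin{flushright}
\begin{small}
\parbox{4in}{{\it Ce qui nous rend ces solutions p\'eriodiques si pr\'ecieuses, c'est qu'elles sont, pour ainsi dire, la seule br\`eche par o\`u nous puissions essayer de p\'en\'etrer dans une place jusqu'ici r\'eput\'ee inabordable.}} \\
--- Henri Poincar\'e
\end{small}
\end{flushright}

\section{Introduction}

This paper has two aims. One is to decide whether the ball solves the isoperimetric problem for symplectic capacity. The other is to obtain sharp upper bounds for the capacity of symmetric convex bodies by averaging the curvature of the boundary along a closed characteristic.

We write $c(K)$ for the Ekeland--Hofer--Zehnder capacity of a convex body $K \subset \C^n$. When $\partial K$ is smooth, this is the least action of its closed characteristics. Here is the problem in its simplest form.

\medskip
\noindent
{\bf The symplectic isoperimetric problem.} Suppose that a convex body $K \subset \C^n$ has the same surface area as the unit ball $B$. Does it follow that
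$$
c(K) \leq c(B) = \pi \ ?
$$

\medskip

The problem belongs to a family. For $1 \leq j \leq 2n$ let $V_j$ be the $j$-th intrinsic volume and set
$$
R_j(K) := \big( V_j(K)/V_j(B) \big)^{1/j} .
$$
Thus $R_1$ is half the mean width, while $R_{2n-1}$ and $R_{2n}$ are the radii of the balls with the same surface area and the same volume as $K$. The Alexandrov--Fenchel inequalities give $R_1 \geq R_2 \geq \cdots \geq R_{2n}$, so the statements
\begin{equation}\tag{$I_j$}
c(K) \leq \pi R_j(K)^2
\end{equation}
become stronger as $j$ grows.

The last of them is the conjecture of C.~Viterbo~\cite{Viterbo}. It holds up to a universal factor (S.~Artstein-Avidan, V.~Milman, and Y.~Ostrover~\cite{AMO}) and for bodies $C^2$-close to the ball (see \cite{AB} and~\cite{ABE}). For centrally symmetric bodies it implies the symmetric Mahler inequality~\cite{AKO}. However, P.~Haim-Kislev and Y.~Ostrover~\cite{HKO} found a product of two pentagons that violates it. At the other end, Artstein-Avidan and Ostrover~\cite{AO} proved $(I_1)$ for all convex bodies. The intermediate radii appear in the work of J.~Ahn and E.~Kerman~\cite{AK} on the mean width.

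The counterexample leaves the isoperimetric problem open, since the pentagon product satisfies $(I_3)$ with room to spare. The answer is nevertheless negative.

\begin{theorem}\label{failure}
Let $n \geq 12$ and $23n/12 \leq j \leq 2n$. There is a convex body $K \subset \C^n$ with smooth boundary such that $c(K) > \pi R_j(K)^2$. In particular, in every even dimension from $24$ on, the ball does not have the largest capacity among convex bodies of given surface area.
\end{theorem}

This is a short consequence of~\cite{HKO}. Most of our work goes into the opposite direction, and concerns the question of Haim-Kislev and Ostrover on how much symmetry is needed to rescue the conjecture.

\begin{definition}
Let $k \geq 2$ and $\zeta := e^{2\pi i/k}$. A convex body $K \subset \C^n$ is {\it $k$-symmetric\/} if $\zeta K = K$.
\end{definition}

\begin{theorem}\label{symmetric}
If $K \subset \C^n$ is a $k$-symmetric convex body, then
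$$
c(K) \leq \pi R_j(K)^2 \quad \mbox{for all } \ 1 \leq j \leq \Big(1 - \frac1k\Big)(2n-1) .
$$
If $j+1$ also lies in this range, equality holds only for balls.
\end{theorem}

Our interest lies in the case $k \geq 3$, where the range extends past the middle dimension. For $k \geq 2n-1$ it contains every index but the last two. Some hypothesis on $K$ is needed, since for $k \geq 25$ and large $n$ the ranges in Theorems~\ref{failure} and~\ref{symmetric} overlap.

Theorem~\ref{symmetric} also bears on the volume. Viterbo's inequality holds for bodies invariant under the whole circle of unit scalars (see~\cite{GHR}). J.~Chaidez and S.~Tanny~\cite{CT} have proved it in $\C^2$ for bodies invariant under the quaternion group. For $4$-symmetric bodies, an argument of Ostrover recorded in~\cite{GHR} gives it up to the factor $4/\pi = 1.273\ldots$, which Chaidez and Tanny lower in $\C^2$ to a constant below $\sqrt{3/2} = 1.224\ldots$\,. For general $k \geq 3$, Ostrover's argument gives the factor
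$$
\kappa_k := \frac{k}{\pi} \tan \frac{\pi}{k} \, .
$$
We replace this factor by its $k$-th root.

\begin{theorem}\label{volume}
Let $k \geq 3$. In every dimension, a $k$-symmetric convex body $K \subset \C^n$ satisfies
$$
c(K) \leq \kappa_k^{1/k} \, \big( n! \, \vol(K) \big)^{1/n} .
$$
\end{theorem}

The factor is less than $1.183$ for $k=3$, less than $1.063$ for $k=4$, and less than $1.017$ for $k = 6$. For large $k$ it equals $1 + \pi^2/(3k^3) + O(k^{-5})$. We do not prove Viterbo's inequality itself for any $k$, and we do not determine the largest $j$ for which $(I_j)$ holds without symmetry.

To prove Theorem~\ref{symmetric} we expand $K$ by a curvature flow along which $R_j$ grows exactly as it does for a ball, and show that an equivariant version of the capacity grows at least as fast. The use of such flows to compare intrinsic volumes is due to J.~McCoy~\cite{McCoy} and to P.~Guan and J.~Li~\cite{GuanLi}. Following a min-max length along a curvature flow is an idea found, for example, in the work of T.~Colding and W.~Minicozzi~\cite{CM}. The dual action on symmetric loops was used by G.~Dell'Antonio, B.~D'Onofrio, and I.~Ekeland~\cite{DDE} to study the stability of closed characteristics. What makes the argument work here is a sharp inequality for the radii of curvature along a shortest equivariant loop, Theorem~\ref{curvature}.

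\medskip
\noindent {\bf Plan of the paper.} Section~\ref{setup} recalls the dual description of the capacity and states the main result in terms of equivariant loops. Section~\ref{loops} shows that shortest equivariant loops exist and computes their second variation. In Section~\ref{averaging} we average the second variation to obtain the curvature inequality. The main result is proved in Section~\ref{proof-main}. Theorems~\ref{failure} and~\ref{volume} are proved in Section~\ref{applications}.

\section{Capacities from the dual viewpoint}\label{setup}

All the facts from convex geometry that we use are in~\cite{Schneider}.

\subsection{Basic definitions}
We regard $\C^n$ as a Euclidean space with real inner product $\langle \cdot , \cdot \rangle$ and symplectic form $\langle i \, \cdot , \cdot \rangle$. Traces and eigenvalues refer to real linear maps.

\begin{framed}
Throughout, $n \geq 2$ and $N := 2n-1$. Convex bodies are compact and contain the origin in their interior. Loops are maps $\R/2\pi\Z \to \C^n$ of class $W^{1,2}$.
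\end{framed}

Let $h_K$ be the support function of $K$. The {\it $K$-length\/} and the {\it area\/} of a loop $z$ are
$$
\ell_K(z) := \int_0^{2\pi} h_K(\dot z) \, dt , \qquad A(z) := \frac12 \int_0^{2\pi} \langle iz, \dot z \rangle \, dt .
$$
Neither changes under orientation-preserving reparameterizations. Clarke's dual action principle (see \cite{Clarke} and Section~2 of~\cite{AO}) states that
\begin{equation}\label{clarke}
c(K) = \inf \Big\{ \frac{\ell_K(z)^2}{4A(z)} \, : \, A(z) > 0 \Big\} .
\end{equation}
For the unit ball this is the isoperimetric inequality $L(z)^2 \geq 4\pi A(z)$, where $L$ is the Euclidean length.

We call $K$ {\it strongly convex\/} if $h_K$ is smooth away from the origin and, for each unit vector $u$, the Hessian $D^2h_K(u)$ is positive definite on $u^\perp$. Its kernel is then $\R u$. Its remaining eigenvalues
$$
r(u) = (r_1(u), \dots, r_N(u))
$$
are the principal radii of curvature of $\partial K$ at the point with outer normal $u$.

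Let $\sigma_j$ be the $j$-th elementary symmetric function of $N$ variables and let $s_j := \sigma_j / \binom{N}{j}$. For $1 \leq j \leq N$ we set
$$
f_j := \frac{s_j}{s_{j-1}} = \frac{j \, \sigma_j}{(N-j+1) \, \sigma_{j-1}} \, .
$$
This function is homogeneous of degree one and $f_j(1, \dots, 1) = 1$. If $du$ is the rotation-invariant probability measure on the unit sphere, and $K_s$ is a smooth family of strongly convex bodies, then
\begin{equation}\label{variation}
R_j(K_s)^j = \int s_j(r) \, du , \qquad \frac{d}{ds} R_j(K_s)^j = j \int \frac{\partial h_{K_s}}{\partial s} \, s_{j-1}(r) \, du .
\end{equation}

\subsection{Symmetries and products}
Fix $k \geq 2$. A function $z : \R/2\pi\Z \to \C^n$ is {\it equivariant\/} if $z(t + 2\pi/k) = \zeta z(t)$. Equivalently, its Fourier series involves only the exponentials $e^{imt}$ with $m \equiv 1 \pmod k$. In particular it has mean zero, and it has a unique equivariant primitive.

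\begin{definition}
The {\it equivariant capacity\/} $c_\zeta(K)$ of a $k$-symmetric convex body is the infimum in~(\ref{clarke}) taken over equivariant loops only.
\end{definition}

Plainly $c \leq c_\zeta$. Since the loops $t \mapsto e^{it}a$ are equivariant, $c_\zeta(\rho B) = \pi \rho^2$. Both $c$ and $c_\zeta$ are monotone under inclusion and homogeneous of degree two, and hence continuous in the Hausdorff metric.

If $K_1, \dots, K_m$ are convex bodies in $\C^{n_1}, \dots, \C^{n_m}$, their {\it product\/} is the convex body
$$
K := \big\{ (x_1, \dots, x_m) : \|x_1\|_{K_1}^2 + \cdots + \|x_m\|_{K_m}^2 \leq 1 \big\} \subset \C^n ,
$$
where $n = n_1 + \cdots + n_m$ and $\| \cdot \|_{K_l}$ is the gauge of $K_l$. Here factors of complex dimension one are allowed. The next result is known (see~\cite{HKO-products}), and we include its proof.

\begin{proposition}\label{products}
The product $K$ of $K_1, \dots, K_m$ satisfies
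$$
c(K) \geq \min_l c(K_l) , \qquad R_{2n}(K)^{2n} = \prod_l R_{2n_l}(K_l)^{2n_l} .
$$
If every factor contains the ball of radius $\rho$ about the origin, or if every factor is $k$-symmetric, then the same is true of $K$.
\end{proposition}

\proof
The support function of $K$ is $(\sum h_{K_l}^2)^{1/2}$. For a loop $z = (z_1, \dots, z_m)$, Minkowski's inequality and~(\ref{clarke}) give
$$
\ell_K(z)^2 \geq \sum_l \ell_{K_l}(z_l)^2 \geq 4 \sum_l c(K_l) \max\{A(z_l), 0\} \geq 4 \min_l c(K_l) \, A(z) .
$$
The second assertion follows from $R_{2n}(K)^{2n} = \pi^{-n} \int_{\C^n} e^{-\|x\|_K^2} \, dx$. The last one is clear.
\qed

\subsection{Main result}

\begin{theorem}\label{main}
If $K \subset \C^n$ is a $k$-symmetric convex body and $1 \leq j \leq (1-1/k)N$, then $c_\zeta(K) \leq \pi R_j(K)^2$.
\end{theorem}

Theorem~\ref{symmetric} follows at once. The inequality holds because $c \leq c_\zeta$. If $j+1$ is also in the range and $c(K) = \pi R_j(K)^2$, then $R_j(K) \leq R_{j+1}(K)$. This forces equality in the Alexandrov--Fenchel inequality $R_j \geq R_{j+1}$, which for a body with interior points happens only for balls (see Chapter~7 of~\cite{Schneider}).

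\section{Shortest equivariant loops}\label{loops}

In this section and the next, $K$ is a $k$-symmetric, strongly convex body. We write $h$ for $h_K$ and $\ell$ for $\ell_K$.

\begin{definition}
A {\it shortest loop\/} of $K$ is a smooth equivariant loop $z$ with nowhere vanishing velocity such that $A(z) > 0$ and $\ell(z)^2 = 4 c_\zeta(K) A(z)$.
\end{definition}

\begin{proposition}\label{existence}
The body $K$ has a shortest loop.
\end{proposition}

\proof
Minimize $E(z) := \int_0^{2\pi} h(\dot z)^2 \, dt$ over equivariant loops of area one. These loops have mean zero, so $E$ controls their $W^{1,2}$ norm. The functional $E$ is weakly lower semi-continuous and $A$ is weakly continuous. Hence there is a minimizer $z$.

By the Lagrange multiplier rule there is a real number $b$ such that $\nabla (h^2/2)(\dot z) - b \, iz$ is $L^2$-orthogonal to the velocity of every equivariant loop. This function is equivariant, and every equivariant $L^2$ function is such a velocity. Therefore it vanishes. Pairing with $\dot z$ gives $2b = E(z) > 0$.

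Let $G := \| \cdot \|_K^2/2$ be the Legendre transform of $h^2/2$. Its gradient is Lipschitz, and is smooth and nonzero away from the origin. We have
$$
\dot z = \nabla G (b \, iz) ,
$$
and $G(b \, iz)$ is constant along the solutions of this equation. Since $z$ is not identically zero, it avoids the origin and is smooth, and $\dot z$ never vanishes. Moreover $h(\dot z) = \|b \, iz\|_K$ is constant, so $\ell(z)^2 = 2\pi E(z)$.

Any equivariant loop $y$ of area one can be reparameterized so that $h(\dot y)$ is constant, and it remains equivariant because $h$ is $\zeta$-invariant. Then $\ell(y)^2 = 2\pi E(y) \geq 2\pi E(z) = \ell(z)^2$.
\qed

\medskip

A shortest loop remains one if we reparameterize it by a diffeomorphism of the circle that commutes with translation by $2\pi/k$. We shall choose the parameter only at the end of Section~\ref{averaging}.

\begin{proposition}\label{second-variation}
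Let $z$ be a shortest loop. Set $\lambda := \ell(z)/(2A(z))$ and $Q(t) := D^2h(\dot z(t))$. If $v = \sum_m e^{imt} v_m$ is a smooth equivariant function with $\int_0^{2\pi} \langle iz, v \rangle \, dt = 0$, then
$$
\avg \langle Qv, v \rangle \, dt \ \geq \ \lambda \sum_m \frac{|v_m|^2}{m} \, .
$$
\end{proposition}

\proof
Let $\eta$ be the equivariant primitive of $v$. Then $A(\eta) = \pi \sum |v_m|^2/m$. The derivative of $A$ at $z$ in the direction $\eta$ is $\int \langle iz, v \rangle \, dt = 0$, so $A(z + \epsilon \eta) = A(z) + \epsilon^2 A(\eta)$. As $\dot z$ never vanishes, the function
$$
\epsilon \longmapsto \ell(z + \epsilon \eta) - 2 \sqrt{c_\zeta(K) \, A(z + \epsilon \eta)}
$$
is smooth near $\epsilon = 0$. It is non-negative there and vanishes at $0$. Since $\sqrt{c_\zeta(K)/A(z)} = \lambda$, its second derivative at $0$ is
$$
\int_0^{2\pi} \langle Qv, v \rangle \, dt - 2 \lambda A(\eta) ,
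$$
and this number must be non-negative.
\qed

\section{Averaging the radii of curvature}\label{averaging}

The following inequality compares a curvature integral along a shortest loop with the $K$-length of the loop. It is an equality when $K$ is a ball.

\begin{theorem}\label{curvature}
Let $z$ be a shortest loop of $K$ and let $u := \dot z/|\dot z|$. If $1 \leq j \leq (1-1/k)N$, then
$$
\int_0^{2\pi} f_j(r(u)) \, |\dot z| \, dt \ \geq \ \ell(z) .
$$
\end{theorem}

We need two lemmas. The first is where the symmetry is used. Its proof is a form of the Birman--Schwinger principle. Note that the eigenvalues of $Q(t)$ are $0$ and the numbers
$$
q_l(t) := r_l(u(t))/|\dot z(t)| \qquad (1 \leq l \leq N) .
$$

\begin{lemma}\label{trace}
With the notation of Proposition~\ref{second-variation},
$$
\avg \sum_{l=1}^N \frac{1}{1 + (k-1) \, q_l(t)/\lambda} \, dt \ \leq \ \frac{N}{k} \, .
$$
\end{lemma}

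\proof
Consider the positive definite symmetric matrices
$$
M(t) := \frac1k \Big( I + \frac{k-1}{\lambda} \, Q(t) \Big) , \qquad S := \avg e^{-it} M(t)^{-1} e^{it} \, dt .
$$
We have $M(t) \geq I/k$, and therefore $0 < S \leq kI$.

An integer $m \equiv 1 \pmod k$ satisfies $m \geq 1$ or $m \leq 1-k$. In both cases $1 + (k-1)/m \geq 0$. For every function $v$ as in Proposition~\ref{second-variation} we thus have
\begin{equation}\label{first-mode}
\avg \langle Mv, v \rangle \, dt \ \geq \ \frac1k \sum_m \Big( 1 + \frac{k-1}{m} \Big) |v_m|^2 \ \geq \ |v_1|^2 .
\end{equation}

For $a \in \C^n$ take $v(t) := M(t)^{-1} e^{it} a$. This function is smooth, and it is equivariant because $M(t + 2\pi/k) = \zeta M(t) \zeta^{-1}$. Its Fourier coefficient $v_1$ is $Sa$, and the left-hand side of~(\ref{first-mode}) is $\langle Sa, a \rangle$. The constraint $\int \langle iz, v \rangle \, dt = 0$ is one real linear condition on $a$. Hence
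$$
\langle Sa, a \rangle \geq |Sa|^2
$$
for all $a$ in a real subspace of codimension at most one.

It follows that $S$ has at most one eigenvalue greater than $1$, counted with multiplicity. Otherwise there would be a plane on whose nonzero vectors $|Sa|^2 > \langle Sa, a \rangle$, and this plane would meet the subspace. As $S \leq kI$, we obtain $\tr S \leq k + N$. On the other hand,
$$
\tr S = \avg \tr M(t)^{-1} \, dt = k + \avg \sum_{l=1}^N \frac{k}{1 + (k-1) \, q_l(t)/\lambda} \, dt ,
$$
where the first term comes from the kernel of $Q(t)$.
\qed

\medskip

The second lemma relates the sum above to $f_j$. The reduction in its proof is due to W.~Hoeffding~\cite{Hoeffding}.

\begin{lemma}\label{bernoulli}
Let $x = (x_1, \dots, x_N)$ have positive entries and set $\mu := \sum_l x_l/(1 + x_l)$. If $1 \leq j \leq \mu$, then $f_j(x) \geq \mu/(N - \mu)$.
\end{lemma}

\proof
For $p \in [0,1]^N$ let $P_m(p)$ be the probability of exactly $m$ successes in $N$ independent trials with success probabilities $p_1, \dots, p_N$. When $p_l = x_l/(1+x_l)$ we have $P_m(p) = \sigma_m(x) \prod_l (1 - p_l)$. It is therefore enough to prove that
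$$
D(p) := j (N - \mu) \, P_j(p) - (N - j + 1) \, \mu \, P_{j-1}(p)
$$
is non-negative on the compact set $\{ p \in [0,1]^N : \sum p_l = \mu \}$. Note that $\mu < N$.

Among the minimizers of $D$ on this set, choose one with as many coordinates as possible in $\{0,1\}$. We claim that its other coordinates are all equal. Suppose that $p_1$ and $p_2$ are distinct and lie in $(0,1)$. Since $D$ is symmetric and affine in each variable, it is an affine function of $p_1p_2$ once $p_1 + p_2$ and the remaining coordinates are fixed. The product $p_1p_2$ can be both increased and decreased, so by minimality this affine function is constant. We may then move $p_1$ and $p_2$ apart until one of them reaches $0$ or $1$, contrary to our choice.

So the minimizer has $a$ coordinates equal to $1$, $b$ coordinates equal to $0$, and $N - a - b$ coordinates with a common value in $(0,1)$. If $a \geq j$, then $P_{j-1} = 0$ and $D \geq 0$. If $a < j$, then $a < \mu < N - b$ and the common value is $(\mu - a)/(N-a-b)$. The binomial formula shows that $P_{j-1} > 0$ and that
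$$
\frac{P_j}{P_{j-1}} = \frac{N - b - j + 1}{N - b - \mu} \cdot \frac{\mu - a}{j - a} \, .
$$
Because $\mu \geq j$, the first factor is non-decreasing in $b$ and the second is non-decreasing in $a$. The product is therefore at least its value at $a = b = 0$, which means that $D \geq 0$.
\qed

\proof[Proof of Theorem~\ref{curvature}]
Write $f$ for the function $f_j(r(u))$ along the loop and $d\tau = |\dot z| \, dt$ for the element of Euclidean length. The function $f$ is smooth, positive, and $2\pi/k$-periodic. Both sides of the inequality are independent of the parameter, so we may reparameterize $z$, keeping it equivariant, in such a way that $f/|\dot z|$ is a constant $\theta$. Then
\begin{equation}\label{theta}
f_j(q(t)) = \theta \ \mbox{ for all } t , \qquad \theta \int \frac{d\tau}{f} = 2\pi .
\end{equation}

By Lemma~\ref{trace} there is a time $t_0$ at which $x := (k-1) \, q(t_0)/\lambda$ satisfies $\sum_l 1/(1+x_l) \leq N/k$. In other words,
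$$
\mu := \sum_l \frac{x_l}{1 + x_l} \geq \Big( 1 - \frac1k \Big) N \geq j .
$$
Lemma~\ref{bernoulli} gives $f_j(x) \geq \mu/(N-\mu) \geq k-1$. Since $f_j(x) = (k-1) \, \theta/\lambda$, we conclude that $\theta \geq \lambda$.

Finally we use the Cauchy--Schwarz inequality, the second identity in~(\ref{theta}), and the isoperimetric inequality:
$$
\int f \, d\tau \ \geq \ L(z)^2 \Big( \int \frac{d\tau}{f} \Big)^{-1} = \frac{\theta \, L(z)^2}{2\pi} \ \geq \ 2 \lambda A(z) = \ell(z) .
$$
\qed

\section{Proof of the main theorem}\label{proof-main}

We shall use the following result on expanding flows.

\begin{theorem}[J.~Urbas~\cite{Urbas}]\label{urbas}
Let $f$ be a smooth, positive, symmetric function on $(0,\infty)^N$ that is homogeneous of degree one, has positive partial derivatives, and satisfies $f(1, \dots, 1) = 1$. Assume that $f$ and the function $r \mapsto 1/f(1/r_1, \dots, 1/r_N)$ are both concave. For every strongly convex body $K_0 \subset \R^{N+1}$ there is a unique smooth family $(K_s)_{s \geq 0}$ of strongly convex bodies such that
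$$
\frac{\partial h_{K_s}}{\partial s}(u) = f(r(u)) \qquad (|u| = 1) ,
$$
where $r$ denotes the radii of curvature of $K_s$. Moreover, $e^{-s} K_s$ converges to a ball as $s \to \infty$.
\end{theorem}

The function $f_j$ satisfies these hypotheses. Its partial derivatives are positive by Newton's inequalities, it is concave by a theorem of M.~Marcus and L.~Lopes~\cite{ML}, and $1/f_j(1/r_1, \dots, 1/r_N) = f_{N-j+1}(r)$.

\proof[Proof of Theorem~\ref{main}]
We proceed in four steps.

\begin{point}
It is enough to treat strongly convex bodies.
\end{point}

Any convex body is a Hausdorff limit of strongly convex ones. If the body is $k$-symmetric, we average the support functions of the approximating bodies over the powers of $\zeta$ to make them $k$-symmetric too. Both sides of the inequality are continuous.

From now on $K_0 = K$ is strongly convex and $K_s$ is the flow of Theorem~\ref{urbas} with $f = f_j$. By uniqueness, every $K_s$ is $k$-symmetric.

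\begin{point}
We have $R_j(K_s) = e^s R_j(K)$.
\end{point}

Indeed, by~(\ref{variation}) and the identity $f_j \, s_{j-1} = s_j$,
$$
\frac{d}{ds} R_j(K_s)^j = j \int f_j(r) \, s_{j-1}(r) \, du = j \, R_j(K_s)^j .
$$

\begin{point}
We have $c_\zeta(K_s) \geq e^{2s} c_\zeta(K)$.
\end{point}

Fix $s > 0$ and let $z$ be a shortest loop of $K_s$, which exists by Proposition~\ref{existence}. Keeping $z$ fixed, the derivative of $s' \mapsto \ell_{K_{s'}}(z)$ at $s' = s$ is the integral in Theorem~\ref{curvature}. It is therefore at least $\ell_{K_s}(z)$. Using $z$ as a competitor for $K_{s-\delta}$, we find that as $\delta \downarrow 0$
$$
c_\zeta(K_{s - \delta}) \leq \frac{\ell_{K_{s-\delta}}(z)^2}{4A(z)} \leq (1 - 2\delta) \, c_\zeta(K_s) + o(\delta) .
$$
The continuous function $\varphi(s) := e^{-2s} c_\zeta(K_s)$ thus satisfies $\varphi(s - \delta) \leq \varphi(s) + o(\delta)$ at each $s > 0$. For $\epsilon > 0$, the function $\varphi(s) + \epsilon s$ takes smaller values immediately to the left of every $s > 0$. Its minimum on any interval $[0,T]$ is then attained at $0$. Letting $\epsilon \to 0$ gives $\varphi(T) \geq \varphi(0)$.

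\begin{point}
Conclusion.
\end{point}

The bodies $e^{-s} K_s$ converge to a ball. This ball is centered at the origin because it is $k$-symmetric, and by {\bf 2} its radius is $R_j(K)$. By {\bf 3} and the continuity of $c_\zeta$,
$$
c_\zeta(K) \leq \lim_{s \to \infty} c_\zeta(e^{-s} K_s) = \pi R_j(K)^2 .
$$
\qed

\section{Applications to volume and surface area}\label{applications}

Both remaining theorems rest on one comparison between an intrinsic volume and the volume.

\begin{lemma}\label{inradius}
If $\rho B \subset K \subset \C^n$, then $R_j(K)^j \leq \rho^{\,j - 2n} R_{2n}(K)^{2n}$ for $1 \leq j \leq 2n$.
\end{lemma}

\proof
The number $R_j(K)^j \, \vol(B)$ is the mixed volume of $j$ copies of $K$ and $2n-j$ copies of $B$. Mixed volumes are monotone, and $B \subset \rho^{-1} K$.
\qed

\proof[Proof of Theorem~\ref{volume}]
Scale $K$ so that $c(K) = \pi$. Since $(n! \, \vol(K))^{1/n} = \pi R_{2n}(K)^2$, we must show that $R_{2n}(K)^2 \geq \kappa_k^{-1/k}$.

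We first bound the inradius, as in Ostrover's argument. Let $\rho$ be the minimum of $h_K$ on the unit sphere, attained at $u$. Then $\rho B \subset K$. The closed polygon with successive edges $u, \zeta u, \dots, \zeta^{k-1} u$ is a regular $k$-gon with unit sides in the complex line $\C u$. Its $K$-length is $k\rho$ and its area is $(k/4) \cot(\pi/k)$. By~(\ref{clarke}), $\pi \leq k \tan(\pi/k) \, \rho^2$. That is, $\rho^{-2} \leq \kappa_k$.

Now let $K^{(m)}$ be the product of $m$ copies of $K$. Put $d := 2nm$ and $j := \lfloor (1 - 1/k)(d-1) \rfloor$. By Proposition~\ref{products}, the body $K^{(m)}$ is $k$-symmetric, contains the ball of radius $\rho$, has capacity at least $\pi$, and satisfies $R_d(K^{(m)}) = R_{2n}(K)$. Theorem~\ref{symmetric} and Lemma~\ref{inradius} yield
$$
1 \leq R_j(K^{(m)})^j \leq \kappa_k^{(d-j)/2} \, R_{2n}(K)^d .
$$
Hence $R_{2n}(K)^2 \geq \kappa_k^{-(d-j)/d}$, and $(d-j)/d \to 1/k$ as $m \to \infty$.
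\qed

\medskip

For the counterexample we need the computation of Haim-Kislev and Ostrover.

\begin{theorem}[Haim-Kislev and Ostrover~\cite{HKO}]\label{pentagon}
Let $P \subset \R^2$ be a regular pentagon inscribed in the unit circle and let $P'$ be its rotation by a right angle. The body $X := P + iP' \subset \C^2$ satisfies
$$
c(X) = 2 \cos\frac{\pi}{10} \Big( 1 + \cos\frac{\pi}{5} \Big) , \qquad \frac{c(X)^2}{2 \, \vol(X)} = \frac{3 + \sqrt5}{5} \, .
$$
\end{theorem}

\proof[Proof of Theorem~\ref{failure}]
The body $X$ contains the ball of radius $\cos(\pi/5)$ about the origin. Rescale $X$ to have capacity $\pi$. It then contains the ball of radius $\beta^{-1/2}$ and satisfies $R_4(X)^4 = 1/\gamma$, where
$$
\beta := \frac{2 \cos(\pi/10) \, (1 + \cos(\pi/5))}{\pi \cos^2(\pi/5)} = 1.673\ldots , \qquad \gamma := \frac{3 + \sqrt5}{5} = 1.047\ldots .
$$
In particular, $\gamma^{12} > 1.047^{12} > 1.73 > \beta > 1$.

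Let $m := \lfloor n/2 \rfloor$. Let $Y \subset \C^n$ be the product of $m$ copies of $X$ and, if $n$ is odd, of one unit disc. By Proposition~\ref{products}, $c(Y) \geq \pi$, the body $Y$ contains the ball of radius $\beta^{-1/2}$, and $R_{2n}(Y)^{2n} = \gamma^{-m}$.

The hypothesis on $j$ reads $12(2n-j) \leq n$, and so $6(2n - j) \leq m$. Lemma~\ref{inradius} gives
$$
R_j(Y)^j \leq \beta^{(2n-j)/2} \, \gamma^{-m} \leq \big( \beta/\gamma^{12} \big)^{m/12} < 1 .
$$
Therefore $c(Y) > \pi R_j(Y)^2$. By continuity, the inequality persists for strongly convex bodies close to $Y$. The index $j = 2n-1$ satisfies the hypothesis exactly when $n \geq 12$, which proves the assertion on surface area.
\qed

\medskip

The body $Y$ is invariant under a subgroup of $U(n)$ of order $5^m m!$, generated by the rotations of the pentagons and the permutations of the factors. So what matters in Theorem~\ref{symmetric} is that the symmetry acts by scalars, and a large group alone does not suffice.

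Our examples say nothing in low dimensions, where the problem we began with remains open.

\begin{question}
Does the ball have the largest capacity among convex bodies of given surface area in $\C^2$?
\end{question}

\end{document}
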